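\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\RN{\mathbb{R}^N}
\newcommand\X{\mathcal{X}_p}
\newcommand\B{\mathcal{B}}
\newcommand\A{\mathcal{A}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Critical points of the fast $p$-Laplacian evolution equation.\\
Global Harnack principle for the gradient,\\ eventual convexity and strong comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nonnegative integrable solutions of $u_t=\Delta_pu$ in $\RN$ for $\frac{2N}{N+1}<p<2$. Bonforte, Simonov and Stan found the class $\X$ of data for which $u$ converges to the Barenblatt solution $\B$ uniformly in relative error. The corresponding statement for $\nabla u$ was known only for radially decreasing data.

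We prove that, once $\B$ is centered at the maximum point of $u$, the gradient converges in relative error if and only if the datum belongs to $\X$. No symmetry is needed, and all higher derivatives converge too, at the same rate as $u$. After a finite time the solution has exactly one critical point, its pressure is strictly convex, and it has the regularity $C^{p/(p-1)}$ of $\B$. At each such time its level sets become exactly spherical as they shrink to the maximum. For $p>2$ and $N\ge2$ we show that the convergence of the gradient fails.

The main tool is a Harnack inequality for differences of solutions which holds across the critical set, for all $1<p<2$. It also gives the strong comparison principle for the Cauchy problem, and for positive solutions of parabolic and elliptic Dirichlet problems in arbitrary bounded domains, with no assumption on the critical points.
\end{abstract}

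\section{Introduction and main results}

This paper concerns the Cauchy problem for the $p$-Laplacian evolution equation
\begin{equation}\label{CP}
u_t=\Delta_pu:=\dv(|\nabla u|^{p-2}\nabla u)\quad\text{in }\RN\times(0,\infty),\qquad u(\cdot,0)=u_0,
\end{equation}
with $N\ge1$, in the \emph{good fast diffusion range}:
\begin{equation}\label{range}
p_c:=\frac{2N}{N+1}<p<2,\qquad 0\le u_0\in L^1(\RN),\qquad M:=\int_{\RN}u_0\,dx>0 .
\end{equation}
Throughout, $q=\frac p{p-1}$ and $\beta=\frac1{N(p-2)+p}$. For large times the solution approaches the Barenblatt solution with the same mass,
\begin{equation}\label{Bar}
\B(x,t)=t^{-N\beta}\big(b_1+b_2\,|x|^qt^{-\beta q}\big)^{-\frac{p-1}{2-p}},
\end{equation}
where $b_2=\frac{2-p}p\beta^{1/(p-1)}$ and $b_1>0$ is determined by $M$. Bonforte, Simonov and Stan \cite{BSS} proved that $u/\B\to1$ uniformly in $\RN$ if and only if $u_0$ lies in
\[
\X=\Big\{f\in L^1(\RN):\ \sup_{R>0}R^{\frac p{2-p}-N}\int_{|x|>R}|f|\,dx<\infty\Big\}.
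\]
This is also the class of data for which $u$ is trapped between two Barenblatt solutions, a property called the \emph{Global Harnack Principle} (GHP).

The diffusivity in \eqref{CP} depends on $\nabla u$, not on $u$. Estimates for $u$ therefore do not tell where the equation is singular, how smooth the solution is, or whether the flow can be linearized around $\B$. For that, one has to answer the following question.
\begin{equation}\tag{Q}\label{Q}
\begin{array}{c}
\textit{Does the gradient of a solution behave like the gradient of $\B$?}\\[1mm]
\textit{Does the solution acquire the shape and the regularity of $\B$?}
\end{array}
\end{equation}
The first part was raised in \cite{BSS} and answered there for radially decreasing data, by a transformation into a weighted fast diffusion equation. Without symmetry the obstacle is the critical set $\{\nabla u=0\}$. There the linearized equation has infinite coefficients, and the general regularity theory gives no information on the size or the shape of this set. We give a complete answer to \eqref{Q}.

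\subsection{Main result 1. Global Harnack Principle for the gradient}

\begin{theorem}\label{T1}
Assume \eqref{range} and let $u$ be the solution of \eqref{CP}. The following are equivalent.

\noindent{\rm(i- Tail condition)} $u_0\in\X$.

\noindent{\rm(ii- GHP for the gradient)} There are $t_0,C>0$ and points $x(t)\in\RN$ such that
\[
C^{-1}|\nabla\B(y,t)|\le|\nabla u(x(t)+y,t)|\le C|\nabla\B(y,t)|\qquad\text{for all }y\in\RN,\ t\ge t_0 .
\]
{\rm(iii- Convergence of the gradient in relative error)} There are points $x(t)\in\RN$ such that
\[
\lim_{t\to\infty}\ \sup_{y\ne0}\frac{|\nabla u(x(t)+y,t)-\nabla\B(y,t)|}{|\nabla\B(y,t)|}=0 .
\]
Suppose that they hold, and let $E(t)=\sup_{t/4\le s\le4t}\|u(s)/\B(s)-1\|_{L^\infty(\RN)}$. Then for all large $t$ we have $|x(t)|\le Ct^\beta E(t)$ and
\begin{equation}\label{all}
|\nabla^ju(x(t)+y,t)-\nabla^j\B(y,t)|\le C_j\,E(t)\,|y|^{1-j}\,|\nabla\B(y,t)|\qquad\text{for all }y\ne0,\ j\ge1 .
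\end{equation}
The constants in these two estimates depend only on $N,p,M$ and $j$.
\end{theorem}

\begin{theorem}[\bf Shape and regularity for large times]\label{T2}
Assume \eqref{range} and $u_0\in\X$. There are $t_0>0$ and $\alpha\in(0,1)$ such that the following holds for $t>t_0$.
\begin{enumerate}[label={\rm(\alph*)},leftmargin=*,itemsep=0pt]
\item The point $x(t)$ is the maximum point of $u(\cdot,t)$ (the hot spot), and it is the only critical point.
\item The pressure $u(\cdot,t)^{-\frac{2-p}{p-1}}$ is strictly convex. In particular, the sets $\{u(\cdot,t)>k\}$ are convex.
\item The derivatives $u_t$ and $\nabla^2u$ are continuous in $(x,t)$. Moreover $u(\cdot,t)\in C^{m,q-m}_{\rm loc}$, where $m\ge2$ is the largest integer smaller than $q$.
\item The hot spot is round: $\kappa(t):=-u_t(x(t),t)$ is positive and, as $y\to0$,
\[
u(x(t)+y,t)=u(x(t),t)-\frac1q\Big(\frac{\kappa(t)}N\Big)^{\frac1{p-1}}|y|^q+O(|y|^{q+\alpha}).
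\]
\end{enumerate}
If we only assume \eqref{range}, then $u(\cdot,t)$ still has a unique maximum point $x(t)$ for large $t$. For every $R>0$, {\rm(a)--(d)} then hold in the region $\{|x|<Rt^\beta,\ t>t_0(R)\}$, and the limit in {\rm(iii)} holds with the supremum restricted to $|y|\le Rt^\beta$.
\end{theorem}

The convergence of the gradient is an effect of fast diffusion. For $p>2$ the Barenblatt solution is supported in a ball $\{|x|\le R_0t^\beta\}$, and the convergence fails well inside this ball.

\begin{theorem}[\bf Failure for slow diffusion]\label{T3}
Let $N\ge2$, $p>2$ and $M>0$. There are $\eta>0$ and a nonnegative, compactly supported solution $u$ in $\RN\times[1,\infty)$, of mass $M$ and even in $x$, such that the inequality
\begin{equation}\label{fail}
|\nabla u-\nabla\B|\le\eta\,|\nabla\B|\qquad\text{for all }|x|\le\tfrac12R_0t^\beta
\end{equation}
holds on no time interval.
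\end{theorem}

\begin{remark}
\begin{enumerate}[leftmargin=*,itemsep=0pt]
\item The centering cannot be avoided, since (iii) forces $\nabla u(x(t),t)=0$ for large $t$. For the same reason recentering does not help in Theorem \ref{T3}, where the origin is always a critical point.
\item If $u_0\in\X$ is even, then $x(t)=0$. So radial monotonicity is not necessary for the convergence of the gradient, in any dimension. This settles the question discussed in \cite[Remark 1.5]{BSS}.
\item By \eqref{all}, every power rate for the relative error of $u$ passes without loss to all its spatial derivatives. This applies in particular to the rates of \cite[Theorem 1]{BCS}.
\item By (d), the regularity in (c) is optimal unless $q$ is an even integer.
\item One step of the proof, Lemma \ref{step}, uses compactness, so our constants are not explicit.
\end{enumerate}
\end{remark}

\subsubsection{Relevance of the results}

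For $u_t=\Delta u^m$, convergence in relative error and the GHP are due to V\'azquez \cite{V} and to Bonforte and V\'azquez \cite{BV}. Their characterization is due to Bonforte and Simonov \cite{BS}. For that equation the GHP makes the problem uniformly parabolic at the natural scales, and this is what fails for \eqref{CP}. The convergence of the gradient in \cite[Theorem 1.4]{BSS} requires $N\ge3$ and a radial, nonincreasing $C^2$ datum with a pointwise bound on the tail of its derivative. Bonforte, Chlebicka and Simonov \cite{BCS} added rates, again for radial solutions.

The hot spots of the heat equation were studied by Chavel and Karp \cite{CK}. Eventual concavity properties of $u_t=\Delta u^m$ were proved by Lee and V\'azquez \cite{LV}. For \eqref{CP} with $p>2$ and $N\ge2$, Lee, Petrosyan and V\'azquez \cite{LPV} obtained concavity of the pressure outside a small neighbourhood of the maximum. To our knowledge, that neighbourhood had not been treated for nonradial solutions with $N\ge2$, for any $p\ne2$.

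The difference between $p<2$ and $p>2$ comes from one inequality. Linearize $\Delta_p$ at $|x|^q$. The solutions of the linearized equation which deform spheres into ellipsoids are homogeneous of a degree $\gamma_2$, and $\gamma_2>q$ exactly when $p<2$; see \eqref{gap}. For fast diffusion these deformations fade as one approaches the hot spot. For slow diffusion they take over.

\subsection{Main result 2. The strong comparison principle}

To control $u_t$ near the hot spot we need a theory for differences of solutions which does not rely on any knowledge of the critical set. That theory works at all times and for all $1<p<2$, and it has the following consequence.

\begin{theorem}[\bf Strong comparison principle]\label{T4}
Let $1<p<2$, $\Lambda\ge0$, and let $\Omega\subset\RN$ be open. Let $u\le v$ be continuous in $\Omega\times(0,t_0]$, with continuous spatial gradients, and assume that
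\[
u_t-\Delta_pu+\Lambda u\le v_t-\Delta_pv+\Lambda v\qquad\text{in the sense of distributions.}
\]
Let $G\Subset\Omega$ be open and connected, and assume one of the following conditions.
\begin{enumerate}[label={\rm(\Alph*)},leftmargin=*,itemsep=0pt]
\item $G$ is a component of a set $\{u(\cdot,t_0)>k\}$, and $u_t-\Delta_pu$ is locally bounded above in $\Omega\times(0,t_0]$.
\item $|\nabla u|+|\nabla v|>0$ on $\partial G\times\{t_0\}$.
\end{enumerate}
Then either $u(\cdot,t_0)<v(\cdot,t_0)$ everywhere in $G$, or $u(\cdot,t_0)\equiv v(\cdot,t_0)$ in $G$.
\end{theorem}

\begin{corollary}\label{C5}
\begin{enumerate}[label={\rm(\roman*)},leftmargin=*,itemsep=0pt]
\item Let $p_c<p<2$, and let $u,v$ solve \eqref{CP} with integrable data $0\le u_0\le v_0$, $u_0\ne v_0$. Then $u<v$ in $\RN\times(0,\infty)$.
\item Let $1<p<2$, let $\Omega$ be any bounded domain, and let $u,v$ be as in Theorem \ref{T4}, with $u_t-\Delta_pu$ locally bounded above. If $u(\cdot,t_0)$ is positive in $\Omega$ and tends to zero at $\partial\Omega$, then at time $t_0$ either $u<v$ in $\Omega$ or $u\equiv v$ in $\Omega$.
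\end{enumerate}
\end{corollary}

Time-independent functions are allowed, so the elliptic problem is included. Thanks to $\Lambda$, so are locally Lipschitz reaction terms of any sign.

Away from critical points strong comparison is classical, see \cite{D}. Across them, the elliptic results we know need extra structure: $p$-harmonic functions in the plane \cite{Ma}, conditions on the sources and the lower order terms \cite{GV,CT}, or a right-hand side of strict sign together with $p>\frac{2N+2}{N+2}$ \cite{DS}. For the evolution equation see the partial results in \cite{BT}. Corollary \ref{C5}(i) is false for $p>2$, by finite propagation. We do not prove a purely local principle: some condition on $\partial G$ is used in an essential way.

The idea is as follows. The difference $v-u$ solves a linear equation with coefficients of size $(|\nabla u|+|\nabla v|)^{p-2}$. For $p<2$ they are bounded below, a fact already exploited in \cite{DP}. In Moser's method \cite{Mo} an upper bound is needed only to estimate the energy of the cut-off functions. If the cut-offs are functions of $u$, their energy density is at most $C|\nabla u|^p$, and the upper bound is no longer needed. Level sets thus replace balls, much as sections do in the theory of Caffarelli and Guti\'errez \cite{CG} for the linearized Monge--Amp\`ere equation.

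\subsection{Structure of the paper}

Section \ref{S2} collects the known results that we use. Section \ref{S3} contains the estimates for differences of solutions and the proofs of Theorem \ref{T4} and Corollary \ref{C5}. In Section \ref{S4} we show that round critical points of the elliptic equation are stable when $p<2$. Section \ref{S5} combines the two tools near the hot spot. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S6}, and Theorem \ref{T3} in Section \ref{S7}.

\section{Preliminaries}\label{S2}

We write $a(\xi)=|\xi|^{p-2}\xi$ and $V(x)=|x|^q/q$. Thus $a(\nabla V)=x$ and $\Delta_pV=N$. We shall use the standard inequalities
\begin{equation}\label{mono}
\begin{aligned}
(a(\xi)-a(\xi'))\cdot(\xi-\xi')&\ge c_p(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2,\\
|a(\xi)-a(\xi')|&\le C_p(|\xi|+|\xi'|)^{p-2}|\xi-\xi'| .
\end{aligned}
\end{equation}

\subsection{Known results}

\noindent$\bullet$ \textit{Basic theory} \cite{DH,DB,BSS}. Under \eqref{range}, Problem \eqref{CP} has a unique weak solution taking its datum in $L^1$. It is continuous and positive, it is bounded for $t\ge\tau>0$, it conserves mass, and ordered data give ordered solutions. The local smoothing effect shows that $u(x,t)\to0$ as $|x|\to\infty$ for each $t>0$.

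\smallskip
\noindent$\bullet$ \textit{The B\'enilan--Crandall estimate} \cite{BC}. The flow is homogeneous and contractive in $L^\infty$, hence
\begin{equation}\label{BC}
\|u_t(t)\|_{L^\infty(\RN)}\le\frac{2\,\|u(s)\|_{L^\infty(\RN)}}{(2-p)(t-s)}\qquad\text{for }s>0\text{ and a.e. }t>s .
\end{equation}

\noindent$\bullet$ \textit{Gradient regularity.} Bounded local weak solutions of $u_t=\Delta_pu$, $p>p_c$, have a locally H\"older continuous spatial gradient, with interior estimates in terms of $\|u\|_{L^\infty}$; see \cite{DF} and \cite[Chapters VIII, IX]{DB}. If $v$ and $\Delta_pv$ are bounded, then $v$ satisfies interior $C^{1,\alpha}$ estimates in terms of these two bounds \cite{DB83,T}.

\smallskip
\noindent$\bullet$ \textit{Asymptotic behaviour} \cite[Theorems 1.1 and 4.2, Proposition 5.1]{BSS}. Under \eqref{range},
\begin{equation}\label{conv}
t^{N\beta}\|u(t)-\B(t)\|_{L^\infty(\RN)}\to0\qquad\text{as }t\to\infty .
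\end{equation}
If $u_0\in\X$, then $E(t)\to0$. If $u(t)\in\X$ for one $t>0$, then $u_0\in\X$.

\smallskip
\noindent$\bullet$ \textit{Scalings.} Each of the following transformations maps solutions to solutions:
\begin{align}
u&\mapsto u_\lambda(x,t)=\lambda^{N\beta}u(\lambda^\beta x,\lambda t),\label{Sc1}\\
u&\mapsto r^{-q}\big(u(x_0+ry,\,t_0+r^qs)-c\big),\label{Sc2}\\
u&\mapsto R^{\frac p{2-p}}u(Rx,t).\label{Sc3}
\end{align}
The first leaves $\B$ invariant. The second is adapted to the hot spot, and the third to the tail. Near $x=0$, $\B$ is a smooth function of $(|x|^q,t)$ and $|\nabla\B|\asymp|x|^{q-1}$. Hence \eqref{Sc2}, with $x_0=0$ and $c=\B(0,t_0)$, turns $\B$ into functions which are locally bounded and whose gradient is bounded below on annuli. These bounds are uniform for bounded $r$, as long as the original time stays in a compact subset of $(0,\infty)$.

\subsection{Estimates away from the critical set}

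The next lemma is standard; compare \cite{Sa}. It holds for $p>2$ as well.

\begin{lemma}\label{reg}
Let $Q'\Subset Q$ be open sets in space-time. Let $U$ be a solution in $Q$ with $|U|\le K$ and $|\nabla U|\ge1/K$. There is $\eps_0>0$ such that every solution $u$ with $\|u-U\|_{L^\infty(Q)}\le\eps\le\eps_0$ is smooth in $Q'$ and satisfies $\|u-U\|_{C^j(Q')}\le C_j\eps$ for all $j$. Here $\eps_0$ depends only on $N,p,K,Q,Q'$, and $C_j$ also on $j$.
\end{lemma}

\begin{proof}
On an intermediate set, $\nabla u$ and $\nabla U$ have bounded H\"older norms. By interpolation, $|\nabla u-\nabla U|\le1/(2K)$ there if $\eps_0$ is small. The equation is then uniformly parabolic for both functions, and Schauder theory \cite{LSU} bounds all their derivatives. The difference $w=u-U$ solves
\begin{equation}\label{lin}
w_t=\dv(A\nabla w),\qquad A=\int_0^1Da(\nabla U+\tau\nabla w)\,d\tau .
\end{equation}
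The matrix $A$ is smooth and uniformly elliptic, so the interior estimates for \eqref{lin} give the result.
\end{proof}

\section{Harnack estimates for differences: proof of Theorem \ref{T4}}\label{S3}

In this section $1<p<2$, $G$ is a bounded open set, $I=[t_1,t_2]$, and $I^+$ is the second half of $I$. We fix $L\ge1$ and a measurable function $g:G\times I\to[0,L]$. The functions $w$ and $\zeta$ below are continuous on $\overline G\times I$ and have bounded spatial gradients.

\begin{defn}
We call $w$ a \emph{supersolution} if $\nabla w=0$ a.e.\ on $\{g=0\}$ and there is a bounded vector field $\A$ such that
\[
w_t\ge\dv\A,\qquad \A\cdot\nabla w\ge c_p\,g^{p-2}|\nabla w|^2,\qquad|\A|\le C_p\,g^{p-2}|\nabla w| .
\]
The last two right-hand sides are read as $0$ where $g=0$. We call $\zeta$ \emph{adapted} if there is a vector field $\mathbf h$ such that
\[
|\nabla\zeta|\le Lg,\qquad\zeta_t\le\dv\mathbf h+L,\qquad|\mathbf h|\le Lg^{p-1}.
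\]
\end{defn}

Supersolutions are preserved by adding constants and by multiplying by positive constants. If $u,v$ are solutions and $g=|\nabla u|+|\nabla v|$, then $\pm(v-u)$ are supersolutions by \eqref{mono}, and $u$ is adapted with $\mathbf h=a(\nabla u)$.

Put $e=g^{(p-2)/2}|\nabla w|$. Since $p<2$ and $g\le L$,
\begin{equation}\label{key}
|\nabla w|\le Ce,\qquad|\A|\,|\nabla\zeta|+|\mathbf h|\,|\nabla w|\le Cg^{p/2}e\le Ce .
\end{equation}
These two inequalities take the place of uniform parabolicity.

\begin{lemma}\label{cacc}
Let $w$ be a supersolution and let $\zeta$ be adapted. Let $\varphi=F(\zeta)\chi(t)$, where $F$ and $\chi$ are smooth and nondecreasing with values in $[0,1]$, and $F(\zeta)$ vanishes near $\partial G\times I$. Assume that $(F')^2+|F''|+\chi'\le\sigma^{-2}$ with $\sigma\le1$. Let $\Phi\ge0$ be smooth, convex and nonincreasing. Then, for all $\tau\in I$,
\begin{multline}\label{Cac}
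\int_G\Phi(w)\varphi^2dx\Big|_{t_1}^{\tau}+c_p\int_{t_1}^\tau\!\!\int_G\Phi''(w)\,e^2\varphi^2\\
\le\frac C\sigma\int_{t_1}^\tau\!\!\int_G|\Phi'(w)|\,e\,\varphi+\frac C{\sigma^2}\iint_{\{\varphi>0\}}\Phi(w),
\end{multline}
with $C=C(p,L)$.
\end{lemma}

\begin{proof}
Test the inequality for $w$ with $-\Phi'(w)\varphi^2\ge0$, and the inequality for $\zeta$ with $\Phi(w)(F^2)'(\zeta)\chi^2\ge0$. This gives
\begin{align*}
\frac d{dt}\int\Phi(w)\varphi^2\le&-\int\A\cdot\nabla\big(\Phi'(w)\varphi^2\big)-\int\mathbf h\cdot\nabla\big(\Phi(w)(F^2)'(\zeta)\big)\chi^2\\
&+\int\Phi(w)\big(L\,(F^2)'(\zeta)\chi^2+F^2(\zeta)(\chi^2)'\big).
\end{align*}
To justify the computation, mollify $w,\zeta,\A,\mathbf h$ in time and pass to the limit by dominated convergence. Now expand the gradients. The term containing $\Phi''$ is at most $-c_p\int\Phi''e^2\varphi^2$. The two terms containing $\Phi'$ are estimated by \eqref{key}. The remaining integrands are bounded by $C\sigma^{-2}\Phi(w)$ and vanish where $\varphi=0$.
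\end{proof}

\begin{proposition}[\bf Upper bound]\label{sup}
Let $w$ be a supersolution, let $\zeta$ be adapted with $\zeta\le k_2$ on $\partial G\times I$, and let $k_3>k_2$. Let $\psi=\Psi(w)$, where $\Psi\ge0$ is Lipschitz, convex and nonincreasing on the range of $w$. Then, for every $s\in(0,2]$,
\[
\psi\le C\,\|\psi\|_{L^s(G\times I)}\qquad\text{on }(G\times I^+)\cap\{\zeta>k_3\},
\]
where $C$ depends only on $N,p,L,s,|I|$ and $k_3-k_2$.
\end{proposition}

\begin{proof}
By approximation we may assume that $\Psi$ is smooth. Take $\Phi=\Psi^n$ with $n\ge2$, and $\chi(t_1)=0$. Then $(\Phi')^2\le2\Phi\Phi''$, and $|\nabla\psi^{n/2}|^2\le C\Phi''(w)e^2$ by \eqref{key}. Since $|\nabla\varphi|\le C/\sigma$, inequality \eqref{Cac} and Young's inequality give
\[
\sup_{I}\int\psi^n\varphi^2+\iint|\nabla(\psi^{n/2}\varphi)|^2\le\frac C{\sigma^2}\iint_{\{\varphi>0\}}\psi^n ,
\]
with $C$ independent of $n$. No weight appears in this estimate. For $0\le\theta\le1$ let
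\[
Q_\theta=\big\{(x,t)\in G\times I:\ \zeta>k_2+\theta(k_3-k_2),\ \ t>t_1+\theta|I|/4\big\}.
\]
Given $\theta<\theta'$, choose $\varphi$ equal to $1$ on $Q_{\theta'}$ and to $0$ outside $Q_{(\theta+\theta')/2}$, with $\sigma\ge c(\theta'-\theta)$. The parabolic Sobolev inequality gives, with $\nu=1+2/N$,
\[
\Big(\iint_{Q_{\theta'}}\psi^{n\nu}\Big)^{1/\nu}\le\frac C{(\theta'-\theta)^2}\iint_{Q_\theta}\psi^n .
\]
Moser's iteration yields $\sup_{Q_{\theta'}}\psi\le C(\theta'-\theta)^{-(N+2)/2}\|\psi\|_{L^2(Q_\theta)}$. For $s<2$, Young's inequality turns this into
\[
\sup_{Q_{\theta'}}\psi\le\tfrac12\sup_{Q_\theta}\psi+C(\theta'-\theta)^{-(N+2)/s}\|\psi\|_{L^s(G\times I)} .
\]
Since $\psi$ is bounded, the iteration lemma \cite[Lemma 6.1]{Gi} removes the first term on the right.
\end{proof}

\begin{proposition}[\bf Lower bound]\label{harn}
Let $D\Subset G$ be a smooth connected open set and let $B\subset D$ be a ball. Let $\zeta$ be adapted, and assume that for some $k_0<k_1$ and $k_2<k_3$
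\begin{equation}\label{levels}
\zeta\le k_0\ \text{ on }\partial G\times I,\qquad\zeta\ge k_1\ \text{ on }D\times I,\qquad\zeta\le k_2\ \text{ on }\partial D\times I .
\end{equation}
If $w\ge0$ is a supersolution and $w\ge\delta>0$ on $B\times I$, then
\[
w\ge c\,\delta\qquad\text{on }(D\times I^+)\cap\{\zeta>k_3\}.
\]
The constant $c>0$ depends only on $N,p,L,|G|,D,B,|I|,k_1-k_0$ and $k_3-k_2$.
\end{proposition}

\begin{proof}
We may assume that $\delta=1$. For $\ell\ge1$ let $\Psi(w)=\max\{0,-\log(w+\exp(-\ell))\}$ and $\psi=\Psi(w)$. Then $0\le\psi\le\ell$ and $\psi=0$ on $B\times I$.

The function $\exp(-\Psi)$ is concave and nondecreasing. Smoothing it, we obtain smooth approximations $\Phi$ of $\Psi$ with $\Phi''\ge(\Phi')^2$. Use them in \eqref{Cac}, with $\chi\equiv1$, $F=0$ on $(-\infty,\frac{k_0+k_1}2]$ and $F=1$ on $[k_1,\infty)$. By Young's inequality and \eqref{key}, in the limit
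\[
\iint_{D\times I}|\nabla\psi|^2\le C\ell .
\]
The Poincar\'e inequality in $D$ gives $\|\psi\|_{L^2(D\times I)}\le C\sqrt\ell$. By Proposition \ref{sup}, applied in $D$, we have $\psi\le C\sqrt\ell$ on $(D\times I^+)\cap\{\zeta>k_3\}$, with $C$ independent of $\ell$. Fix $\ell$ such that $C\sqrt\ell\le\ell/2$. Then $w\ge\exp(-\ell/2)-\exp(-\ell)>0$ on that set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By \eqref{mono}, $w=\exp(\Lambda t)(v-u)\ge0$ is a supersolution with $g=|\nabla u|+|\nabla v|$. Suppose that $w(x_1,t_0)>0$ for some $x_1\in G$, and let $x_2\in G$. We show that $w(x_2,t_0)>0$. We take $I=[t_0-T,t_0]$ with $T$ small. By continuity, $w\ge\delta>0$ on $B\times I$ for a small ball $B\ni x_1$. It remains to find $\zeta$ and $D\ni x_1,x_2$ satisfying \eqref{levels}, with $\zeta(x_2,t_0)>k_3$.

\emph{Case} (A). The function $\zeta=u$ is adapted, with $\mathbf h=a(\nabla u)$. Choose $k<k_2<k_3<u(x_2,t_0)$. Since $u(\cdot,t_0)=k$ on $\partial G$, the set $\{x\in G:u(x,t_0)\ge k_2\}\cup\{x_1\}$ is compact. Enclose it in a smooth connected open set $D\Subset G$, and choose $k<k_0<k_1<\min_{\overline D}u(\cdot,t_0)$. At time $t_0$ the inequalities \eqref{levels} are strict, so they hold on $I$ if $T$ is small.

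\emph{Case} (B). If $T$ is small, there is a compact set $K\subset G$ containing $x_1,x_2$ such that $g\ge c>0$ on $(G\setminus K)\times I$. Take a smooth connected open set $D$ with $K\subset D\Subset G$. Take a smooth function $\zeta(x)$ equal to $2$ near $K$, with $\zeta\ge0$ in $D$, $\zeta=0$ on $\partial D$ and $\zeta=-1$ on $\partial G$. It is adapted with $\mathbf h=0$, and we can take $k_0=-1$, $k_1=k_2=0$, $k_3=1$.

In both cases Proposition \ref{harn} gives $w(x_2,t_0)>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C5}]
In both parts $u(\cdot,t_0)$ is positive and tends to zero at the boundary or at infinity. Any two points therefore lie in one relatively compact component of $\{u(\cdot,t_0)>k\}$, for small $k>0$, and case (A) applies. In (i), the alternative $u(\cdot,t_0)\equiv v(\cdot,t_0)$ is excluded by conservation of mass.
\end{proof}

\section{Stability of round critical points}\label{S4}

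This section is elliptic, and $1<p<2$. We argue by improvement of flatness, in the manner of \cite{Ca,Sa}. Since $Da(\nabla V)=|x|^{2-q}\big(\mathrm{Id}+(p-2)\frac x{|x|}\otimes\frac x{|x|}\big)$, the linearization of $\Delta_p$ at $V$ is
\[
\mathcal L\phi=(p-1)\,r^{1-N}\big(r^{N+1-q}\phi_r\big)_r+r^{-q}\Delta_{\mathbb S^{N-1}}\phi,\qquad r=|x| .
\]
If $Y_\ell$ is a spherical harmonic of degree $\ell$, then
\begin{equation}\label{modes}
\mathcal L(r^\gamma Y_\ell)=\big[\Gamma(\gamma)-\ell(\ell+N-2)\big]\,r^{\gamma-q}Y_\ell,\qquad\Gamma(\gamma)=(p-1)\gamma(\gamma+N-q).
\end{equation}
For $N\ge2$ and $\ell\ge1$ the bracket has one negative root and one positive root $\gamma_\ell$, which increases with $\ell$. We have $\gamma_1=q-1$, which corresponds to translations. Since $\Gamma(q)=pN$ and $\Gamma(\gamma_2)=2N$,
\begin{equation}\label{gap}
\gamma_2>q\ \text{ if }p<2,\qquad\qquad\gamma_2<q\ \text{ if }p>2 .
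\end{equation}

We call $W\in C^1(B_2)$ a \emph{$\delta$-model} if it is radial and $f_W:=\Delta_pW$ is Lipschitz, with $f_W(0)=N$ and Lipschitz constant at most $\delta$. In that case
\begin{equation}\label{model}
a(\nabla W(x))=x\int_0^1f_W(\tau x)\,\tau^{N-1}d\tau .
\end{equation}

\begin{lemma}\label{step}
There are $\rho,\delta_*\in(0,\frac14)$ and $C_*\ge1$, depending only on $N$ and $p$, with the following property. Let $W$ be a $\delta_*$-model, let $0<\eps\le\delta_*$, and let $v\in C^1(\overline B_1)$ satisfy
\[
\|v-W\|_{L^\infty(B_1)}\le\eps,\qquad\|\Delta_pv-f_W\|_{L^\infty(B_1)}\le\delta_*\eps .
\]
Then there are $b\in\RN$ with $|b|\le C_*\eps$ and $c\in\mathbb R$ such that
\[
\|v-W(\cdot-b)-c\|_{L^\infty(B_\rho(b))}\le\tfrac12\rho^q\eps .
\]
\end{lemma}

\begin{proof}
Let $v_j,W_j,\eps_j$ satisfy the hypotheses with $\delta_j\to0$ in place of $\delta_*$, and normalize $W_j(0)=0$. We shall find $\rho$ and $C_*$, depending only on $N$ and $p$, for which the conclusion holds along a subsequence. The lemma then follows by contradiction.

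\emph{Step 1. The linearized limit.} By \eqref{model}, $W_j\to V$ in $C^1$, with $C^{1,1}$ bounds away from the origin. The functions $v_j$ are locally bounded in $C^{1,\alpha}$ and converge to $V$. Hence $\phi_j=(v_j-W_j)/\eps_j$ satisfies
\[
|\phi_j|\le1,\qquad|\dv(A_j\nabla\phi_j)|\le\delta_j,\qquad A_j\nabla\phi_j=\big(a(\nabla v_j)-a(\nabla W_j)\big)/\eps_j .
\]
On compact subsets of $B_1\setminus\{0\}$, the matrices $A_j$ are bounded in $C^\alpha$ and converge to $Da(\nabla V)$. Along a subsequence, $\phi_j\to\phi$ in $C^1_{\rm loc}(B_1\setminus\{0\})$, with $|\phi|\le1$ and $\mathcal L\phi=0$. The flux of $A_j\nabla\phi_j$ through $\partial B_r$ is $O(\delta_j)$, so $\int_{\partial B_r}\phi_r=0$ for $0<r<1$.

\emph{Step 2. Expansion of the limit.} Let $N\ge2$. The spherical mean of $\phi$ is constant, by the flux condition. For $\ell\ge1$, boundedness excludes the negative roots in \eqref{modes}. Therefore
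\[
\phi=c_0+\xi\cdot\nabla V+R,\qquad|\xi|\le C_*,
\]
where $R$ contains only harmonics with $\ell\ge2$, and $\|R(r\,\cdot)\|_{L^2(\mathbb S^{N-1})}\le Cr^{\gamma_2}$. Interior estimates on annuli give $|R|\le Cr^{\gamma_2}$ for $r\le1/2$. By \eqref{gap} we can fix $\rho=\rho(N,p)$ such that $|R|\le\frac14\rho^q$ on $\partial B_{2\rho}$.

If $N=1$, the flux $A_j\phi_j'$ converges uniformly to a constant $\xi$. By \eqref{mono}, $|\phi_j'|\le C|A_j\phi_j'|$ near $0$, so $\phi$ is continuous at $0$. Thus $\phi=c_0+\xi V'$, and we take $R=0$ and $\rho=1/8$.

\emph{Step 3. Filling the ball.} Let $b_j=-\eps_j\xi$ and $\widetilde W_j=W_j(\cdot-b_j)$. On $\partial B_{2\rho}$ we have $\widetilde W_j=W_j+\eps_j\xi\cdot\nabla V+o(\eps_j)$, and therefore
\[
|v_j-\widetilde W_j-\eps_jc_0|\le\big(\tfrac14\rho^q+o(1)\big)\eps_j .
\]
In $B_{2\rho}$ we have $|\Delta_pv_j-\Delta_p\widetilde W_j|\le(1+C_*)\delta_j\eps_j$ and $\Delta_p\widetilde W_j\ge N/2$. Hence $\Delta_pv_j$ lies between the $p$-Laplacians of the two functions $(1\pm C\delta_j\eps_j)\widetilde W_j$. By the weak comparison principle, the last displayed estimate holds in all of $B_{2\rho}$. This ball contains $B_\rho(b_j)$ for large $j$.
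\end{proof}

\begin{proposition}\label{iter}
There are $\delta_0,\alpha_0,C>0$, depending only on $N$ and $p$, such that the following holds for $v\in C^1(\overline B_1)$.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=*,itemsep=0pt]
\item Let $W$ be a $\delta_0$-model and let $|v-W|+|\Delta_pv-f_W|\le\eps\le\delta_0$ in $B_1$. Then there is $y_*$ with $|y_*|\le C\eps$ such that
\[
|v(y_*+y)-v(y_*)-W(y)+W(0)|\le C\eps|y|^q\qquad\text{for }|y|\le1/2 .
\]
\item Let $0<\alpha\le\alpha_0$, and let $|v-V|\le\delta_0$ and $|\Delta_pv-N|\le\delta_0|y|^\alpha$ in $B_1$. If $0$ is the only critical point of $v$, then $v(y)=v(0)+V(y)+O(|y|^{q+\alpha})$ as $y\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\bar\eps=2\eps/\delta_*$. We construct $y_k$ and $c_k$, starting from $y_0=0$ and $c_0=0$, such that
\begin{equation}\label{ind}
\|v-W(\cdot-y_k)-c_k\|_{L^\infty(B_{\rho^k}(y_k))}\le\bar\eps\rho^{kq},\qquad|y_{k+1}-y_k|\le C_*\bar\eps\rho^k .
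\end{equation}
At step $k$ we have $|y_k|\le2C_*\bar\eps$. Consider $\rho^{-kq}(v(y_k+\rho^ky)-c_k)$ and the $\delta_0$-model $\rho^{-kq}W(\rho^ky)$. Their $p$-Laplacians differ by at most $\eps+\delta_0|y_k|\le\delta_*\bar\eps$, if $\delta_0$ is small. Lemma \ref{step} then gives $y_{k+1}$ and $c_{k+1}$.

The points $y_k$ converge to some $y_*$, and $|y_k-y_*|\le2C_*\bar\eps\rho^k$. Given $y$, choose $k$ with $\rho^{k+1}<2|y|\le\rho^k$, and apply \eqref{ind} at $y_*$ and at $y_*+y$. Since $|\nabla W(x)|\le C|x|^{q-1}$, replacing $y_k$ by $y_*$ costs at most $C\eps\rho^{kq}$. This proves (i).

(ii) Define $\alpha_0\in(0,1)$ by $\rho^{\alpha_0}=1/2$. We prove \eqref{ind} with $W=V$ and with $\bar\eps$ replaced by $\eps_k=2\delta_0\rho^{k\alpha}/\delta_*$. If the first inequality holds at step $k$, then $v$ has an interior minimum in $B_{\rho^k}(y_k)$. This minimum is a critical point, so $|y_k|<\rho^k$. On this ball we therefore have $|\Delta_pv-N|\le\delta_0(2\rho^k)^\alpha\le\delta_*\eps_k$. Lemma \ref{step} applies and gives the next step, because $\eps_k/2\le\eps_{k+1}$. Hence $y_k\to0$ with $|y_k|\le C\eps_k\rho^k$, and we conclude as in (i).
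\end{proof}

\section{The solution near its hot spot}\label{S5}

We return to assumption \eqref{range}. Constants may now depend on $N,p,M$. We set
\[
\kappa_0=-\B_t(0,1)>0,\qquad\mu_0=(\kappa_0/N)^{1/(p-1)} .
\]

\begin{proposition}\label{core}
There are $\eps_1,r_0,\alpha>0$ with the following property. Let $u$ solve \eqref{CP}, with $|u-\B|\le\eps\le\eps_1$ in $\RN\times[\frac14,4]$. Then there is $x_0$ with $|x_0|\le C\eps$ such that:
\begin{enumerate}[label={\rm(\roman*)},leftmargin=*,itemsep=0pt]
\item $|\nabla^ju(x_0+y,1)-\nabla^j\B(y,1)|\le C_j\eps|y|^{q-j}$ for $0<|y|\le r_0$ and $j\ge1$;
\item for some $\kappa>0$, $|u_t+\kappa|\le C(|x-x_0|+|t-1|^{1/q})^\alpha$ a.e.\ near $(x_0,1)$;
\item $u(x_0+y,1)=u(x_0,1)-(\kappa/N)^{1/(p-1)}V(y)+O(|y|^{q+\alpha})$ as $y\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w=u-\B$. By \eqref{BC} and gradient regularity, $u$ is Lipschitz in $(x,t)$ for $t\in[\frac12,2]$, with a uniform constant.

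\smallskip
\emph{Step 1. A singular estimate.} We claim that
\begin{equation}\label{rough}
|x|\,|\nabla w|\le C\eps,\qquad|w_t|\le C\eps|x|^{-q}\qquad\text{a.e.\ in }B_2\times[\tfrac12,2].
\end{equation}
Fix $t_0\in[\frac12,2]$ and $r\le2$. Apply \eqref{Sc2} to $u$ and to $\B$, with center $0$ and $c=\B(0,t_0)$, on the time interval $|s|<2^{-q-2}$. The rescaled functions differ by at most $\eps r^{-q}$. Let $\eps_0$ be the constant of Lemma \ref{reg} for the annulus $\frac12<|y|<2$, and let $r_\eps=(\eps/\eps_0)^{1/q}$.

If $r\ge r_\eps$, that lemma gives $r^{1-q}|\nabla w|+|w_t|\le C\eps r^{-q}$ on $|x|=r$, which is \eqref{rough}. For $r=r_\eps$ the rescaled solution is bounded in $B_2$, so $|\nabla u|+|\nabla\B|\le Cr_\eps^{q-1}$ in $B_{r_\eps}$. In this ball we also have $|w_t|\le C\le C\eps|x|^{-q}$. The claim follows.

\smallskip
\emph{Step 2. Removing the singularity.} Let $Z=N\beta u+\beta x\cdot\nabla u+tu_t$ be the generator of \eqref{Sc1}. Since $\B$ is self-similar,
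\begin{equation}\label{Z}
Z=N\beta w+\beta x\cdot\nabla w+tw_t ,
\end{equation}
and \eqref{rough} gives $|Z|\le C\eps|x|^{-q}$. For $\lambda>1$ close to $1$ consider
\[
Z_\lambda=\frac{u_\lambda-u}{\log\lambda}=\frac1{\log\lambda}\int_1^\lambda\tau^{N\beta}Z(\tau^\beta x,\tau t)\,\frac{d\tau}\tau .
\]
Then $|Z_\lambda|\le C\eps|x|^{-q}$ in $B_1\times[\frac34,\frac32]$, and $Z_\lambda\to Z$ a.e.\ as $\lambda\to1$.

The functions $\pm Z_\lambda$ are supersolutions with $g=|\nabla u|+|\nabla u_\lambda|$, and $\zeta=u$ is adapted. Choose $k_2<k_3$ strictly between the values of $\B(\cdot,1)$ on $\partial B_1$ and on $\partial B_{1/2}$. Let $I=[1-3T,1+T]$. If $T$ and $\eps_1$ are small, then $u\le k_2$ on $\partial B_1\times I$ and $u>k_3$ on $B_{1/2}\times I$. Apply Proposition \ref{sup} with $\Psi(z)=\max\{-z,0\}$ and $s=\min\{1,\frac N{2q}\}$. Since $|x|^{-q}\in L^s(B_1)$, we obtain $|Z_\lambda|\le C\eps$ in $B_{1/2}\times I^+$. By \eqref{Z} and \eqref{rough},
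\begin{equation}\label{ut}
|u_t-\B_t|\le C\eps\qquad\text{a.e.\ in }B_{1/2}\times[1-T,1+T].
\end{equation}
The field $a(\nabla u)$ is continuous. So \eqref{ut} implies $|\Delta_pu-\B_t|\le C\eps$ in $B_{1/2}$ in the sense of distributions at \emph{every} such time, and in particular at $t=1$.

\smallskip
\emph{Step 3. Proof of} (i). For $r_1\le1/2$ let
\[
v(y)=-\frac{u(r_1y,1)}{\mu_0r_1^q},\qquad W(y)=-\frac{\B(r_1y,1)}{\mu_0r_1^q}.
\]
Then $\Delta_pW(y)=-\frac N{\kappa_0}\B_t(r_1y,1)$, so we can fix $r_1$ such that $W$ is a $\delta_0$-model. By Step 2 and Proposition \ref{iter}(i), there is $x_0$ with $|x_0|\le C\eps$ such that, with $c_0=u(x_0,1)-\B(0,1)$,
\[
|u(x_0+y,1)-\B(y,1)-c_0|\le C\eps|y|^q\qquad\text{for }|y|\le r_1/2 .
\]
By \eqref{ut}, we also have $|u_t(x_0+y,t)-\B_t(y,t)|\le C\eps$. Hence, for some $r_0>0$ and all $r\le r_0$,
\begin{equation}\label{flat}
|u(x_0+y,t)-\B(y,t)-c_0|\le C\eps r^q\qquad\text{for }|y|\le4r,\ |t-1|\le r^q .
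\end{equation}
Rescale by \eqref{Sc2} and apply Lemma \ref{reg} on an annulus. This proves (i). If $\eps_1$ is small, (i) gives $|\nabla u(x_0+y,1)|\asymp|y|^{q-1}$. So $x_0$ is the only critical point of $u(\cdot,1)$ in $B_{r_0}(x_0)$.

\smallskip
\emph{Step 4. Proof of} (ii). Let $u^r(y,s)=r^{-q}\big(u(x_0+ry,1+r^qs)-u(x_0,1)\big)$. By \eqref{flat},
\begin{equation}\label{trav}
|u^r(y,s)+\mu_0V(y)+\kappa_0s|\le C(\eps+r^q)\qquad\text{in }Q:=B_4\times(-1,1).
\end{equation}
The function $-\mu_0V-\kappa_0s$ is a solution. Let $m_+$ and $m_-$ be the essential supremum and infimum of $z=\partial_su^r$ in $Q$, and let $\omega(r)=m_+-m_-$.

Fix a unit vector $y_1$. If $\eps_1$ and $r_0$ are small, Lemma \ref{reg} shows that near $(y_1,0)$ the function $z$ solves a uniformly parabolic linear equation with smooth coefficients. Hence $|\nabla z|+|z_s|\le C\omega(r)$ there. So there is a small $\theta>0$, independent of $r$, such that one of the functions $m_+-z$ and $z-m_-$ is at least $\omega(r)/4$ on all of $B_\theta(y_1)\times[-2\theta,2\theta]$. We treat the first case; the second is symmetric.

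Let $I=[-\theta,\theta/3]$. For $0<h<\theta$, the function
\[
m_+-\frac{u^r(y,s+h)-u^r(y,s)}h
\]
is a nonnegative supersolution in $B_3\times I$, and it is at least $\omega(r)/4$ on $B_\theta(y_1)\times I$. The function $\zeta=u^r$ is adapted, with $L$ independent of $r$ and $h$. Choose
\[
-\mu_0\,3^q/q<k_0<k_1<-\mu_0\,2^q/q<k_2<k_3<-\mu_0/q .
\]
If $\theta,\eps_1,r_0$ are small, \eqref{trav} gives \eqref{levels} with $G=B_3$ and $D=B_2$, and it gives $u^r>k_3$ on $B_1\times I$. Apply Proposition \ref{harn} and let $h\to0$. We get
\[
m_+-z\ge c\,\omega(r)\qquad\text{a.e.\ in }B_1\times[-\theta/3,\theta/3].
\]
Thus $\omega(\vartheta r)\le(1-c)\,\omega(r)$ for all $r\le r_0$, where $\vartheta=\min\{\frac14,(\theta/3)^{1/q}\}$. Iterating, $\omega(r)\le Cr^\alpha$ for some $\alpha\in(0,\alpha_0]$. This is (ii). By \eqref{ut}, $|\kappa-\kappa_0|\le C\eps$, so $\kappa>0$.

\smallskip
\emph{Step 5. Proof of} (iii). As in Step 2, (ii) gives $|\Delta_pu(\cdot,1)+\kappa|\le C|x-x_0|^\alpha$ near $x_0$. For small $r$ and $\eps_1$, the function $-(\kappa/N)^{-1/(p-1)}u^r(\cdot,0)$ satisfies the hypotheses of Proposition \ref{iter}(ii), by \eqref{trav} and Step 3. This proves (iii).
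\end{proof}

\section{Global estimates: proofs of Theorems \ref{T1} and \ref{T2}}\label{S6}

\begin{proof}[Proof of Theorem \ref{T1}]
Assume (i), so that $E(t)\to0$. Fix a large $t$ and replace $u$ by $u_\lambda$ with $\lambda=t$. All the estimates to be proved are invariant under this change. We may therefore assume that $t=1$ and that
\[
|u-\B|\le E\,\B\qquad\text{in }\RN\times[\tfrac14,4],
\]
with $E=E(t)$ small. Proposition \ref{core} applies with $\eps=CE$. It gives $x_0$ with $|x_0|\le CE$, and it gives \eqref{all} for $|y|\le r_0$, because $|\nabla\B(y,1)|\asymp|y|^{q-1}$ there.

Now let $R\ge r_0/2$. The transformation \eqref{Sc3} turns $\B$ into
\[
t^{\frac1{2-p}}\big(b_1t^{\beta q}R^{-q}+b_2|x|^q\big)^{-\frac{p-1}{2-p}} .
\]
On $\{\frac12<|x|<2\}\times(\frac14,4)$ these functions are bounded and their gradients are bounded below, uniformly in $R$. Lemma \ref{reg} gives
\[
|\nabla^j(u-\B)(x,1)|\le C_jE\,|x|^{-\frac p{2-p}-j}\qquad\text{for }|x|\ge r_0/2 .
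\]
In the same region,
\[
|\nabla\B(x,1)|\asymp|x|^{-\frac p{2-p}-1},\qquad|\nabla^{j+1}\B(x,1)|\le C_j|x|^{-\frac p{2-p}-j-1}.
\]
Moving the center of $\B$ from $0$ to $x_0$ thus adds an error of the same form. This proves \eqref{all} for $|y|\ge r_0$. The case $j=1$ gives (iii), and (iii) implies (ii).

Finally assume (ii). Then $|\nabla u(x,t_0)|\le C|x|^{-\frac p{2-p}-1}$ for large $|x|$. Since $u(\cdot,t_0)$ vanishes at infinity, integration along rays gives $u(x,t_0)\le C|x|^{-\frac p{2-p}}$. Hence $u(t_0)\in\X$, and so $u_0\in\X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) By Theorem \ref{T1}(ii), $x(t)$ is the only critical point. Since $u(\cdot,t)$ is positive and vanishes at infinity, $x(t)$ is its maximum point. It follows that $x(t)$ is continuous in $t$.

(b) Rescale to $t=1$ as above and let $\theta=\frac{2-p}{p-1}$. The pressure $\Pi=\B(\cdot,1)^{-\theta}=b_1+b_2|y|^q$ satisfies $\nabla^2\Pi\ge|y|^{-1}|\nabla\Pi|\,\mathrm{Id}$. We have
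\[
\nabla^2(u^{-\theta})=-\theta u^{-\theta-1}\nabla^2u+\theta(\theta+1)u^{-\theta-2}\,\nabla u\otimes\nabla u .
\]
We use \eqref{all} for $j=1,2$, the bound $|u(x_0+y,1)/\B(y,1)-1|\le CE$, and the elementary inequalities $|y||\nabla\B|\le C\B$ and $|y||\nabla^2\B|\le C|\nabla\B|$. They give
\[
|\nabla^2(u^{-\theta})(x_0+y,1)-\nabla^2\Pi(y)|\le CE\,|y|^{-1}|\nabla\Pi(y)| .
\]
For small $E$, the Hessian of the $C^1$ function $u^{-\theta}$ is therefore positive definite at every point other than $x_0$. This proves strict convexity.

(c) Off the curve $x=x(t)$ the gradient does not vanish, so $u$ is smooth there. At each point of the curve, $u_t$ has an essential limit by Proposition \ref{core}(ii). Hence $u_t$ is continuous. Near the curve, \eqref{all} gives $|\nabla^ju(x,t)|\le C_j|x-x(t)|^{q-j}$ for $j\ge1$, locally uniformly in $t$. So the derivatives of order $1\le j\le m$ extend continuously by zero, and $m\ge2$ because $q>2$. The bounds for $j=m$ and $j=m+1$ show that $\nabla^mu(\cdot,t)$ is H\"older continuous with exponent $q-m$.

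(d) This is Proposition \ref{core}(iii), after undoing the rescaling.

If we only assume \eqref{range}, then \eqref{conv} shows that $u_\lambda$ satisfies the hypothesis of Proposition \ref{core} with $\eps\to0$ as $\lambda\to\infty$. On the compact annulus $\{r_0/2\le|x|\le2R\}$ we apply Lemma \ref{reg} directly. This gives \eqref{all} for $|y|\le\frac32R$, with $C(R)\eps$ in place of $E$, and the arguments above apply in $B_R$. For small $\eps$, every maximum point of $u_\lambda(\cdot,1)$ lies in $B_{r_0/2}$, where $x_0$ is the only critical point.
\end{proof}

\section{Optimality of the range: proof of Theorem \ref{T3}}\label{S7}

Now $p>2$ and $N\ge2$. Let $P(x)=x_1^2-x_2^2$ and $\Sigma=\{P>0\}$. Let $S_\pm$ be the reflections in the hyperplanes $\{x_1=\pm x_2\}$. A smooth function which is odd under $S_+$ and $S_-$ is the product of $P$ and a smooth function. On an annulus, the second factor is bounded by a multiple of the $C^2$ norm of the product.

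\smallskip
\emph{Step 1. The solution.} Take $0\le\chi_0\in C_c^\infty((R_0/5,R_0/3))$ with $\chi_0(R_0/4)>0$. Let $u$ be the solution with
\[
u(x,1)=\B(x,1)+\eps\chi_0(|x|)P(x).
\]
For small $\eps$ it is nonnegative, even, and of mass $M$. By comparison, it stays between two Barenblatt solutions of masses $M\pm C\eps$. We apply \eqref{Sc1} and Lemma \ref{reg}. The latter holds up to $t=1$ where the datum is smooth, by the initial regularity results of \cite{Li}. For small $\eps$ we find
\begin{equation}\label{shell}
|\nabla u-\nabla\B|\le\tfrac12|\nabla\B|\qquad\text{for }R_0/6\le|x|t^{-\beta}\le R_0/2,\quad t\ge1 .
\end{equation}
By uniqueness, $u\circ S_+=u\circ S_-$. So $w=u-u\circ S_+$ is odd under both reflections, and $w\ge0$ in $\Sigma$ by comparison. Consider a spherical shell, not containing the origin, on which the inequality in \eqref{shell} holds. There $w$ solves an equation $w_t=\dv(A\nabla w)$ as in \eqref{lin}. The matrix $A$ is smooth and positive definite, and the operator commutes with $S_\pm$.

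Suppose that \eqref{fail} holds on a time interval, with $\eta\le1/2$ to be chosen. Let $[t_1,t_2]$ be a short interval in its interior, and let $r_0>0$ be small.

\smallskip
\emph{Step 2. Positivity on a small sphere.} For a radial function $\chi(r,t)$, oddness gives
\[
\dv\big(A\nabla(\chi P)\big)=P\,(a_2\chi_{rr}+a_1\chi_r+a_0\chi),
\]
where the $a_i(x,t)$ are locally bounded and $a_2$ is locally bounded below by a positive constant. Let $\bar r(t)$ be a Lipschitz path which starts at $\bar r(1)=R_0/4$, stays in the interior of the region where \eqref{shell} or \eqref{fail} holds, and equals $r_0$ on $[t_1,t_2]$. For $\varrho$ small and then $K$ large,
\[
\exp(-Kt)\big(\varrho^2-(r-\bar r(t))^2\big)_+^3\,P
\]
is a subsolution in $\Sigma$. A small multiple of it lies below $w$ at $t=1$. Hence $w\ge\sigma P$ on $(\Sigma\cap\partial B_{r_0})\times[t_1,t_2]$, for some $\sigma>0$.

\smallskip
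\emph{Step 3. The coefficients near the origin.} By \eqref{Sc1}, we may estimate as if the times involved were close to $1$. By \eqref{fail}, $(u-\B)(\cdot,t)$ oscillates by at most $C\eta r^q$ on $B_{4r}$. By the divergence theorem, its mean over $B_r$ has time derivative at most $C\eta$ in absolute value. So $u-\B$ oscillates by at most $C\eta r^q$ on cylinders of radius $4r$ and height $2r^q$. For small $\eta$, \eqref{Sc2} and Lemma \ref{reg} give
\[
|\nabla^j(u-\B)|\le C_j\eta\,|x|^{q-j}\qquad\text{for }0<|x|\le r_0,\ j\ge1 .
\]
Let $\phi_\gamma=r^{\gamma-2}P$. By \eqref{modes} with $\ell=2$, and by oddness,
\[
\dv(A\nabla\phi_\gamma)=c(t)\,r^{-q}\phi_\gamma\,\big[\Gamma(\gamma)-2N+O(\eta+r^q)\big],
\]
where $c(t)$ is continuous and positive.

\smallskip
\emph{Step 4. Conclusion.} By \eqref{gap} we can choose $0<\gamma'<\gamma_2<\gamma<q$. Fix $\eta=\eta(N,p,M)$ so small that, for small $r$, the bracket above is bounded away from zero for both exponents. It is positive for $\gamma$ and negative for $\gamma'$. Let $\phi=\phi_\gamma-(t_2-t)\phi_{\gamma'}$. If $r_0$ is small, then in $(\Sigma\cap B_{r_0})\times[t_1,t_2]$
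\[
\phi_t-\dv(A\nabla\phi)\le\phi_{\gamma'}-c\,r^{-q}\phi_\gamma\le0,\qquad\phi(\cdot,t_1)\le0 .
\]
Moreover $\phi$ vanishes on $\partial\Sigma$, which contains the origin. By Step 2 and the maximum principle, $w\ge\sigma'\phi$ for some $\sigma'>0$. On the $x_1$-axis this gives $w(x,t_2)\ge\sigma'|x|^\gamma$ near the origin. But \eqref{fail} implies $|w|\le C|x|^q$, and $\gamma<q$. This contradiction proves Theorem \ref{T3}. \qed

\end{document}
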